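\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{propositionA}{Proposition A}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}

\title[Chern Numbers Beyond BMY]{Chern Numbers Beyond Bogomolov-Miyaoka-Yau in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Complex surfaces of general type satisfy $K^2\leq 9\chi$. We show that in each characteristic $p$ there is a constant $D$ such that every pair of integers with $6\chi\leq K^2\leq 12\chi-D$ belongs to a simply connected minimal surface of general type. We also construct such surfaces with any prescribed $c_2\geq 3$ and arbitrarily large $K^2$. Those with $c_2=3$ are nonsingular and universally homeomorphic to $\PP^2$. Our method uses purely inseparable covers of ruled surfaces.
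\end{abstract}

\maketitle

\section{Introduction}

Miyaoka \cite{M} and Yau \cite{Y} proved that $c_1^2\leq 3c_2$ for complex surfaces of general type. By Noether's formula $12\chi=K^2+c_2$, where $\chi=\chi(\cO_S)$, this says $K^2\leq 9\chi$. In characteristic $p$, Raynaud \cite{Ra} found surfaces of general type with $c_2<0$. Szpiro \cite{S} found sequences with $c_2$ fixed and $K^2$ unbounded, which fiber over curves of genus at least $2$. Easton \cite{E} used abelian covers to obtain $K^2/\chi>9$ for each prime $q\geq3$ and all large $p\equiv-1\pmod q$. The closest earlier result to ours is due to Urz\'ua \cite{U}: for every $p$, the ratios $K^2/\chi$ of simply connected minimal surfaces of general type are dense in $[8,12]$. (Fundamental groups are \'etale throughout.) In the other direction, Gu, Sun and Zhou \cite{GSZ} proved $K^2\leq32\chi$, following work of Gu \cite{G}. In this paper we realize the pairs $(\chi,K^2)$ themselves, and not only a dense set of ratios.

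Like Raynaud's, our surfaces are fibered by cuspidal rational curves. The generic fiber compactifies a form of the affine line, a kind of curve studied by Russell \cite{Ru}. To reach every pair we insert singularities with known invariants, as Persson \cite{P} did over $\mathbb{C}$.

For $e,\mu\geq2$, let $B(e,\mu)$ be the singularity $y^p=u^e+v^\mu$. Let $E$ be the exceptional set of its minimal resolution, and let $-\Delta$ be the relative canonical divisor. Put
\[
\delta=-\Delta^2,\qquad \rho=\chi_{\rm top}(E)-1 .
\]
Resolving the point lowers $K^2$ by $\delta$ and raises the Euler characteristic by $\rho$. We need the following formula, which combines results of Laufer \cite{L} and Merle and Teissier \cite{MT}.

\begin{propositionA}
Over $\mathbb{C}$, the singularity $B(e,\mu)$ satisfies
\[
\delta-\rho=12\,p_g(e,\mu)-(p-1)(e-1)(\mu-1),
\]
where $p_g(e,\mu)$ is the number of $(i,j,l)\in\Z_{>0}^3$ with $\frac ip+\frac je+\frac l\mu\leq1$.
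\end{propositionA}

Our strategy rests on the fact that a finite purely inseparable cover has the same \'etale topology as its base. Such covers are usually singular, and resolving them makes $c_2$ large. We construct covers of degree $p^2$ of ruled surfaces which have many multiple fibers and yet are nonsingular. These fibers increase $K^2$ and leave $c_2$ unchanged. We then adjust the invariants by allowing singularities in a controlled way.

We prove the following.

\begin{theorem*}
Let $k$ be an algebraically closed field of characteristic $p>0$. There are constants $D,\varepsilon>0$, depending only on $p$, such that the following hold.
\begin{enumerate}
\item Every pair of integers with $6\chi\leq K^2\leq12\chi-D$ is realized by a simply connected minimal surface of general type over $k$.
\item Every pair of integers with $\chi\geq D$ and $6\chi\leq K^2\leq(12+\varepsilon)\chi$ is realized by a minimal surface of general type over $k$.
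\item For every $b\geq3$ there are simply connected minimal surfaces of general type over $k$ with $c_2=b$ and $K^2$ arbitrarily large. For $b=3$ they can be taken to have ample canonical class and to be finite purely inseparable covers of $\PP^2$.
\end{enumerate}
\end{theorem*}

The range $b\geq3$ in (3) is optimal, since a simply connected surface has $c_2=2+b_2$. We will also see that (1) is false with $D=3$, even if finitely many exceptions are allowed.

\section{The Construction}

We first record the local facts that we need over $k$.

\begin{lemma}\label{loc}
Let $e,\mu\geq2$ be prime to $p$.
\begin{enumerate}
\item[(i)] The formula of Proposition A holds over $k$.
\item[(ii)] The singularity $B(e,pe+1)$ has $\rho=1$ and $\delta=((p-1)(e-1)-1)^2$. The function $u$ vanishes to order $p$ along its exceptional curve.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Refine the dual fan of the Newton polyhedron of $y^p-u^e-v^\mu$ to a regular fan, leaving the proper faces of the orthant unchanged. This gives a toric modification of $\mathbb{A}^3$ over $\Z_{(p)}$. Each face polynomial either is a monomial or involves $u^e$ or $v^\mu$, so its zero scheme in the torus is smooth over $\Z_{(p)}$. Hence the strict transform is a simultaneous resolution whose exceptional divisor has relative normal crossings. The weighted dual graph, with genera, is therefore the same in characteristics $0$ and $p$. A blowup raises both $\delta$ and $\rho$ by one, so $\delta-\rho$ can be read from the graph of any resolution.

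(ii) Blow up with weights $(e,p,1)$ on $(y,u,v)$. The exceptional curve is $E=\{y^p=u^e\}\subset\PP(e,p,1)$. In the chart of $v$ the surface is $y_1^p=u_1^e+v$, which is nonsingular. At the one remaining point of $E$, let $r$ be a Laurent monomial of weight $1$ in $y,u$, and put $\eta=u^e/y^p$ and $v_1=v/r$. The equation becomes $1=\eta+rv_1^{pe+1}\eta^j$ for some $j$, so $r,v_1$ are local coordinates on the surface.

Thus $E$ is a rational curve with one cusp, and $2p_a(E)=(p-1)(e-1)$. From ${\rm div}(v)=E+\{v_1=0\}$ we get $E^2=-1$. By adjunction $\Delta=(2p_a(E)-1)E$, and the claims follow.
\end{proof}

Let $C$ be a nonsingular projective curve of genus $g$ with a point $\infty$. Let $R$ be the ring of functions regular away from $\infty$, and write $\deg$ for the order of the pole at $\infty$. Fix $t\in R$ such that $dt$ has no zero on $C\setminus\{\infty\}$. Fix integers $m\geq3$ and $N,\beta\geq1$, and put
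\[
d=pm,\qquad \alpha=(p-1)d-2 .
\]
Our building data are functions $\lambda,\gamma\in R$ and polynomials $Q,T\in R[w]$, subject to five conditions. We call the multiple zeros of $\lambda$ \emph{special points}.
\begin{enumerate}
\item[(a)] The zeros of $\gamma$ are simple. Each zero of $\lambda$ is a zero of $\gamma$, and the order of $\lambda$ there is prime to $p$.
\item[(b)] $\deg\lambda=p\beta-N-1$ and $\deg\gamma=dN-\beta-2g+1$.
\item[(c)] $Q=w^m+q_1w^{m-1}+\dots+q_m$, where $\deg q_j\leq jN$ and $\deg q_m=mN$. The functions $q_m$ and $\lambda$ have no common zero.
\item[(d)] $T=\sum_{0<j<d}\psi_jw^j$, where $\deg\psi_j+jN<\beta$ whenever $\psi_j\neq0$.
\item[(e)] Let $o$ be a special point, at which $\lambda$ has order $e=e_o$. Put $\tau=t-t(o)$ and $z=\lambda w/\tau^e$. Then for some $H_o\in k[z]$,
\[
(\lambda/\tau^e)^d\,(Q^p+\gamma T/\tau)\equiv H_o(z)\pmod{\tau^e}.
\]
\end{enumerate}
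The polynomials $H_o$ can be chosen independently of one another.

\begin{lemma}\label{interp}
Let $\lambda,\gamma$ satisfy {\rm(a)} and {\rm(b)}, and let $0\leq r<d$. For each special point $o$, let $Q_o\in k[z]$ be monic of degree $m$ with $Q_o(0)\neq0$, and let $T_o\in zk[z]$ have degree at most $r$. If $N\geq2g+\sum e_o$ and $\beta>(r+1)N$, then there are $Q,T$ satisfying {\rm(c)--(e)} with $H_o=Q_o^p+T_o$.
\end{lemma}

\begin{proof}
It suffices to arrange that $(\lambda/\tau^e)^mQ\equiv Q_o(z)$ and $(\lambda/\tau^e)^d(\gamma/\tau)T\equiv T_o(z)$ modulo $\tau^e$ at each special point. This prescribes jets of total length $\sum e_o$ for each coefficient. By Riemann-Roch they are attained by functions of degree at most $N$. We take $\psi_j=0$ for $j>r$. The line bundle $\cO(mN\infty-\sum e_o\,o)$ is base point free, so a general choice of $q_m$ of degree at most $mN$ satisfies (c).
\end{proof}

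Let $P\to C$ be the $\PP^1$-bundle with fiber coordinate $w$ away from $\infty$ and $\tau^Nw$ near $\infty$, where $\tau$ is a local parameter there. The section $\Sigma=\{w=\infty\}$ has $\Sigma^2=-N$. Let $\pi:X\to P$ be the normalization of $P$ in the field obtained by adjoining $x$ and $y$, where
\begin{equation}\label{eq:cover}
x^p=\lambda w,\qquad y^p=h:=\gamma\,(x+T(w))+t\,Q(w)^p .
\end{equation}
In $k(C)(x)$ we have $\partial h/\partial x=\gamma\neq0$. Hence $\pi$ is finite and purely inseparable of degree $p^2$. Let $\Gamma$ be the reduced preimage of $\Sigma$.

\begin{lemma}\label{sing}
The singular points of $X$ are the following:
\begin{enumerate}
\item[(i)] $pd$ points of type $A_{p-1}$ over each zero of $\gamma$ which is not a zero of $\lambda$;
\item[(ii)] over each special point $o$, one point of type $B(e_o,\mu)$ for each root of $H_o-e_ozH_o'$, where $\mu-1$ is the multiplicity of the root.
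\end{enumerate}
At a point of type {\rm(ii)}, $\mu$ is prime to $p$ and the reduced fiber is given by $u=0$. The curve $\Gamma$ is nonsingular and avoids the singular points, and $\pi^*\Sigma=p\Gamma$.
\end{lemma}

\begin{proof}
Write $h\sim h'$ if $h'=f_1^ph+f_2^p$ with $f_1,f_2\in k(C)(x)$ and $f_1\neq0$. Replacing $h$ by $h'$ does not change $X$. We will use freely that a hypersurface with isolated singularities in a nonsingular threefold is normal. Fix $o\in C$.

\smallskip\noindent\emph{Case 1: $o\neq\infty$ and $\lambda(o)\neq0$.}
Put $\tau=t-t(o)$. Near $o$, the normalization of $P$ in $k(C)(x)$ is the $\PP^1$-bundle with coordinate $x$. For $\zeta=1/x$ we have
\[
\zeta^{pd}h\equiv t\,(\zeta^dQ)^p\pmod\zeta,
\]
and $\zeta^dQ$ is a unit along $\zeta=0$. The $\tau$-derivative is therefore nonzero there, so $X$ and $\Gamma=\{\zeta=0\}$ are nonsingular there. Since $1/w=\lambda\zeta^p$, we get $\pi^*\Sigma=p\Gamma$.

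Where $x$ is finite, $\partial h/\partial x=\gamma$, so $X$ is nonsingular unless $\gamma(o)=0$. In that case $h\sim\tau G$, with $G=Q^p+(\gamma/\tau)(x+T)$. On the fiber, $G$ is a polynomial of degree $pd$ in $x$ whose derivative is a nonzero constant. At each of its $pd$ roots, $\tau$ and $G$ are local coordinates, and $y^p=\tau G$ is of type $A_{p-1}$. Elsewhere on the fiber $d(\tau G)\neq0$.

\smallskip\noindent\emph{Case 2: $\lambda(o)=0$ or $o=\infty$.}
We claim that there are a local parameter $\tau$ at $o$, a fiber coordinate $z$ on $P$, a generator $\xi$ of $k(C)(x)$ over $k(C)$, and integers $e\geq1$ and $s$, both prime to $p$, such that
\begin{equation}\label{eq:local}
\xi^p=\tau^ez,\qquad h\sim\tau^sG,\qquad G=H(z)+\omega\xi+\tau^e\Phi(z).
\end{equation}
Here $\omega\in\cO_{C,o}$ is a unit, $H\in k[z]$ has degree $d$ and $H(0)\neq0$, and $\Phi\in\cO_{C,o}[z]$ has degree at most $d$.

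If $\lambda$ vanishes to order $e$ at $o\neq\infty$, take $\tau,z$ as in (e), $\xi=x$ and $s=1$. Subtract $t(o)Q^p$ from $h$ and multiply by the $p$th power $(\lambda/\tau^e)^d$. The claim follows from (c)--(e), since the congruence in (e) is automatic when $e=1$.

At $\infty$, the form $dt$ has order $2g-2$. So $t=f^p+\omega_0\tau^s$, where $\omega_0$ is a unit and $s=2g-1$ is prime to $p$. Take $e=1$, $\xi=\tau^\beta x$ and $z=\tau^{p\beta-1}\lambda w$. By (b), $z$ is a unit times $\tau^Nw$, and
\[
h-(fQ)^p=\tau^{s-dN}\left(\omega_0(\tau^{mN}Q)^p+\omega(\xi+\tau^\beta T)\right)
\]
for a unit $\omega$. The claim now follows from (c) and (d).

Consider first the point of $X$ over $\tau=0$, $z=0$, and the point over $\tau=0$, $z=\infty$. At the first, $G$ is a unit. At the second, $z^{-d}G$ is a unit, and $z^d$ is a $p$th power. Since $\tau^sG$ is a $p$th power in $k(X)$ and $p\nmid s$, in both cases $\tau$ is a unit times a $p$th power. The same then holds for $z=\xi^p/\tau^e$. By normality, the regular parameters $\tau,z^{\pm1}$ of $P$ are unit multiples of $u^p,v^p$ for some $u,v$ in the local ring $\cO$ of $X$. This ring is Cohen-Macaulay, so it is free of rank $p^2$ over the local ring of $P$. Therefore
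\[
p^2={\rm length}\,\cO/(u^p,v^p)=p^2\cdot{\rm length}\,\cO/(u,v).
\]
So $u,v$ generate the maximal ideal, and $X$ is nonsingular at both points. At the second point $\Gamma=\{v=0\}$ is nonsingular too.

Now let $z\neq0,\infty$. Choose $e',j$ with $ee'=1+pj$, and put $u=\xi^{e'}/\tau^j$. Then $u^p=\tau z^{e'}$ and $\xi=u^ez^{-j}$. Thus $u$ and $z$ are coordinates on the normalization of $P$ in $k(C)(x)$, and \eqref{eq:local} gives
\[
h\sim z^{-se'}H(z)+u^e\cdot(\text{unit}).
\]
If $e=1$, the $u$-derivative is nonzero and $X$ is nonsingular. If $e>1$, then $s=1$ and $H=H_o$. The singular points then lie over the critical points of $z^{-e'}H$, which are the roots of $H-ezH'$. At a root $z_0$ of multiplicity $\mu-1$, the series $z^{-e'}H$ is a $p$th power plus $(z-z_0)^\mu$ times a unit, and $p\nmid\mu$. Extracting $e$th and $\mu$th roots of the two units gives the equation of $B(e,\mu)$, in which $u=0$ is the reduced fiber.
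\end{proof}

It remains to compute the invariants and to check minimality. Let $S\to X$ be the minimal resolution. Let $\sigma$ be the number of zeros of $\gamma$ which are not zeros of $\lambda$.

\begin{lemma}\label{inv}
With sums taken over the singular points of type {\rm(ii)},
\begin{equation}\label{eq:inv}
\begin{aligned}
K_S^2&=\alpha(\alpha+2)N+4\alpha(g-1)-\textstyle\sum\delta,\\
c_2(S)&=4-4g+p(\alpha+2)\sigma+\textstyle\sum\rho .
\end{aligned}
\end{equation}
If $g=0$, then $S$ is simply connected.

Suppose that over each special point $o$ there lie either at least two singular points or a point of type $B(e_o,pe_o+1)$. Then $K_S$ is nef once $N$ exceeds a bound depending only on the list of singularities of type {\rm(ii)}.
\end{lemma}

\begin{proof}
Let $F$ be a general fiber of $X\to C$. Since $\pi$ is a finite universal homeomorphism, $\Gamma$ and $F$ span the rational numerical classes on $X$, and $\Gamma$ has genus $g$. From $\pi^*\Sigma=p\Gamma$ we get $\Gamma^2=-N$ and $\Gamma\cdot F=p$. Adjunction gives $K_X\cdot\Gamma=N+2g-2$.

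By Case 1 above, $F$ is rational and has the single cusp $y^p=\zeta^{pd-1}$. So $K_X\cdot F=(p-1)(pd-2)-2=p\alpha$. It follows that
\[
K_X\equiv\alpha\Gamma+\theta F,\qquad p\theta=(\alpha+1)N+2g-2,
\]
and $K_X^2=\alpha(\alpha+2)N+4\alpha(g-1)$. The $\ell$-adic Euler characteristic of $X$ equals that of $P$, namely $4-4g$. An $A_{p-1}$ point has $\delta=0$ and $\rho=p-1$, and $(p-1)pd=p(\alpha+2)$. This proves \eqref{eq:inv}.

Let $g=0$, and let $S'$ be the normalization of $S$ in $k(P)^{1/p^2}$. Then $\pi_1(S)=\pi_1(S')$. The latter group is a quotient of the fundamental group of a resolution of $S'$. That resolution is a rational surface, so $\pi_1(S)$ is trivial.

For the last statement, write $K_S\equiv\alpha\Gamma+\theta F-\Delta$, where $\Delta$ is supported over the points of type (ii). For large $N$, the number $\theta$ exceeds the sum of the coefficients of $\Delta$. Then $K_S$ is numerically equivalent to an effective $\mathbb{Q}$-divisor supported on $\Gamma$ and on fibers, so it suffices to test $K_S$ on those curves.

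It is nonnegative on $\Gamma$ for $N\geq2$, and on the exceptional curves because the resolution is minimal. It is positive on the strict transform of a nonspecial fiber, since such a fiber contains only rational double points. Finally, let $F'$ be the strict transform of a reduced special fiber. That fiber is a Cartier divisor on $X$. Its pullback $F'+\sum a_iE_i$ has all $a_i\geq1$ and has degree $0$ on $F'$. So $F'^2=-\sum a_iE_i\cdot F'$, which is at most $-2$ by the hypothesis and Lemma \ref{loc}(ii). By adjunction $K_S\cdot F'\geq0$.
\end{proof}

\section{Results}

We begin with two explicit families, which prove part (3) of the Theorem. In both of them $C=\PP^1$, $R=k[t]$ and $T=0$.

\smallskip\noindent\emph{Surfaces with $c_2=3$.}
Let $m\geq3$ with $m\equiv3\pmod{p+1}$, and take
\[
N=1,\qquad \beta=\frac{pm+3}{p+1}.
\]
Let $\lambda=\gamma$ be squarefree of degree $p\beta-2$. Let $Q=w^m+q(t)$, where $q$ has degree $m$ and is prime to $\lambda$. Conditions (a)--(e) hold and there are no special points. By Lemma \ref{sing}, $X$ is nonsingular, and $\Gamma$ is a nonsingular rational curve with $\Gamma^2=-1$.

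Contract $\Gamma$ to obtain a nonsingular surface $Y$. Contracting $\Sigma$ turns $P$ into $\PP^2$, so $\pi$ induces a finite purely inseparable morphism $Y\to\PP^2$. Explicitly, $Y$ is the normalization of the $(t,w)$-plane $\PP^2$ in the extension
\[
y^{p^2}=\lambda(t)^{p+1}w+t^p\,(w^m+q(t))^{p^2}.
\]
Hence $Y$ is simply connected, has Picard number $1$, and has $c_2=3$. By \eqref{eq:inv},
\[
K_Y^2=\alpha(\alpha+2)-4\alpha+1=\left(p(p-1)m-3\right)^2 .
\]
The degree of $K_Y$ on the image of $F$ is $p(\alpha-1)>0$, so $K_Y$ is ample. For example, $(p,m)=(2,6)$, $(3,3)$ and $(5,3)$ give
\[
(\chi,K^2)=(7,81),\quad(19,225),\quad(271,3249).
\]

\smallskip\noindent\emph{Surfaces with $c_2=4+j$, where $j\geq0$.}
Take $m=p+1$, let $N\equiv j-2\pmod{p+1}$ be large, and define $\beta$ by
\[
(p+1)\beta=(d+1)N+2+jp .
\]
Let $\gamma$ be squarefree of degree $dN-\beta+1$. Let $a_1,\dots,a_j$ be $j$ of its roots, and put $\lambda=\gamma\prod(t-a_i)^p$. Then (a) and (b) hold, $\sigma=0$, and there are $j$ special points, each with $e=p+1$.

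Apply Lemma \ref{interp} with $Q_o=(z-1)^m$ and $T_o=0$. Each special fiber then has exactly one singular point, of type $B(e,pe+1)$. By Lemmas \ref{loc} and \ref{inv}, $S$ is simply connected, $K_S$ is nef, and
\[
c_2(S)=4+j,\qquad K_S^2=\alpha(\alpha+2)N-4\alpha-j(p^2-p-1)^2 .
\]
So $S$ is minimal of general type, and $K_S^2$ runs through an infinite arithmetic progression.

\medskip
Parts (1) and (2) will follow from the next statement.

\begin{proposition*}
There is a constant $D_1$, depending only on $p$, with the following property. Let $g\geq0$ be a multiple of $p(p^2-1)$, and let $a,b$ be integers such that
\[
12\mid a+b,\qquad a\geq b\geq D_1-4g,\qquad a\geq D_1(g+1).
\]
Then there is a minimal surface of general type with $K^2=a$ and $c_2=b$. If $g=0$, it can be taken simply connected.
\end{proposition*}

The main point is that the special fibers can correct any congruence. By a \emph{switch} we mean two choices of $(Q_o,T_o)$ as in Lemma \ref{interp}, for the same order $e$, each producing at least two singular points. Its \emph{vector} is the change in $(\sum\delta,\sum\rho)$ from the first choice to the second. Put
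\[
\Lambda=\{(\delta,\rho)\in\Z^2: 12\mid\delta-\rho\}.
\]

\begin{lemma}\label{switch}
There are generators $V_1,\dots,V_n$ of $\Lambda$ and an integer $r$ such that, for all large $m$, each $V_i$ is the vector of a switch with $\deg T_o\leq r$.
\end{lemma}

\begin{proof}
Write $I(e,\mu)$ for the pair $(\delta,\rho)$ of $B(e,\mu)$. We use two kinds of switches.

For the first kind take $T_o=0$, so that $H_o-ezH_o'=Q_o^p$. Pass from a squarefree $Q_o$ to one having a $\nu$-fold root and otherwise simple roots. The vector is
\[
V(e,\nu)=I(e,p\nu+1)-\nu I(e,p+1).
\]

For the second kind let $p\geq5$ and $e=2$, and let $\mu\geq2$ be prime to $p$. Take $T_o=z^{(p+1)/2}(z-1)^\mu$ and $Q_o=(z-1)^\mu Q_1$, with $Q_1$ monic of degree $m-\mu>0$. Then
\[
H_o-2zH_o'=Q_o^p-2\mu z^{(p+3)/2}(z-1)^{\mu-1}.
\]
The derivative of this polynomial is nonzero and does not depend on $Q_1$. So if the constant term of $Q_1$ is general, then $z=1$ is a root of multiplicity $\mu-1$ and all other roots are simple. Passing from $\mu=2$ to an arbitrary $\mu$ gives the vector
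\[
V'(\mu)=I(2,\mu)-(\mu-1)I(2,2).
\]

By Lemma \ref{loc}(i) these vectors lie in $\Lambda$. Use $\left(\frac{\delta-\rho}{12},\rho\right)$ as coordinates on $\Lambda$. The first coordinate of $V(e,\nu)$ is $p_g(e,p\nu+1)-\nu p_g(e,p+1)$, and that of $V'(\mu)$ is $p_g(2,\mu)$. It suffices to show that our vectors span $\Lambda/\ell\Lambda$ for every prime $\ell$. They then generate $\Lambda$, and finitely many of them already do.

Take $\nu=12\ell$, $\mu=p\nu+1$ and $e=p\mu+1$. Lemma \ref{loc}(ii), applied to $B(\mu,e)$, gives $V(e,\nu)\equiv(1,1)\pmod{12\ell}$. In our coordinates this is $(0,1)$ modulo $\ell$. So we only need a vector whose first coordinate is prime to $\ell$.

For $p=2$ the vector $V(3,3)$ has first coordinate $1$, and for $p=3$ so does $V(2,2)$. Let $p=2p'+1\geq5$. Counting lattice points in two ways gives
\[
p_g(2,\mu)=\sum_{\substack{0<i<p\\ i\text{ odd}}}\left\lfloor\frac{i\mu}{2p}\right\rfloor
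=\sum_{\substack{0<i<\mu\\ i\equiv\mu\ (2)}}\left\lfloor\frac{ip}{2\mu}\right\rfloor .
\]
There are three cases.
\begin{itemize}
\item If $\ell\nmid p'$, the first sum gives $p_g(2,2p+1)=p'^2$.
\item If $\ell$ is odd and divides $p'$, let $\mu$ be the largest power of $\ell$ dividing $p'$. The second sum gives $p_g(2,\mu)=\frac{p'}{\mu}\left(\frac{\mu-1}{2}\right)^2$, which is prime to $\ell$.
\item If $\ell=2$ divides $p'$, let $\mu=2c$, where $0<c<p$ is a quadratic nonresidue modulo $p$. The sum of $\lfloor ic/p\rfloor$ over all $0<i<p$ is $(c-1)p'$, which is even. The sum over even $i$ is odd, by Eisenstein's lemma on the Legendre symbol. Hence $p_g(2,\mu)$ is odd.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of the Proposition]
Fix a multiple $m$ of $p+1$ which is large enough for Lemma \ref{switch} and satisfies $m\geq(p+1)(r+2)$. Let $e_i$ be the order of the switch with vector $V_i$, and put $M=p^2(p+1)\alpha(\alpha+2)$. These choices, and all implied constants below, depend only on $p$.

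Let $C$ be the Artin-Schreier curve
\[
\eta^p-\eta=t^{\,1+2g/(p-1)} .
\]
It has genus $g$ and a single point at infinity. The function $t$ has degree $p$ and is \'etale away from that point. Choose $\Pi\in k[t]$ having $M$ roots of multiplicity $e_i$ for each $i$, and no other roots. Let $\Pi_0$ be the product of its distinct linear factors. Degrees are taken on $C$, so $\deg\Pi-\deg\Pi_0=pM\sum(e_i-1)$.

Consider integers $N$ and $\sigma\geq0$ with
\begin{equation}\label{eq:cong}
N\equiv p-1,\qquad\sigma\equiv0\pmod{p(p+1)}.
\end{equation}
Then $p\mid N+1$, and the equation
\[
(p+1)\beta=(d+1)N-\sigma-2g+2+\deg\Pi-\deg\Pi_0
\]
defines an integer $\beta$. Suppose that $\sigma\leq\alpha N/p+O(g+1)$ and that $N/(g+1)$ is sufficiently large. Since $d-\alpha/p>m$, we get $(p+1)\beta\geq mN$, and so $\beta\geq(r+2)N$. We may therefore take
\[
\lambda=\Pi\lambda_0,\qquad\gamma=\Pi_0\lambda_0\gamma_0,
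\]
where $\lambda_0,\gamma_0\in k[t]$ are chosen so that $\gamma$ is squarefree, $\deg\lambda=p\beta-N-1$ and $\deg\gamma_0=\sigma$. Conditions (a) and (b) hold, and for each $i$ we have $pM$ special points of order $e_i$. By Lemma \ref{interp}, we may set the $i$th switch either way at each of these points. By Lemma \ref{inv}, the resulting surface $S$ has $K_S$ nef, and it is simply connected if $g=0$.

Let $(a_0,b_0)$ be the pair $(K^2,c_2)$ of one such surface, with $\sigma=0$, with $N$ large, and with all switches in their first position. By Noether's formula, $(a_0-a,\,b-b_0)\in\Lambda$. This vector is therefore congruent modulo $M$ to some $\sum n_iV_i$ with $0\leq n_i<M$. For each $i$, put $n_i$ of the switches of type $i$ in their second position.

By \eqref{eq:inv} and the choice of $M$, the equations $K_S^2=a$ and $c_2(S)=b$ now have an integer solution $(N,\sigma)$ satisfying the congruences \eqref{eq:cong}. It has
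\[
N=\frac{a}{\alpha(\alpha+2)}+O(g+1),\qquad \sigma=\frac{b+4g+O(1)}{p(\alpha+2)} .
\]
If $D_1$ is large, then $\sigma\geq0$ and $N/(g+1)$ is as large as required. The hypothesis $b\leq a$ gives $\sigma\leq\alpha N/p+O(g+1)$. So the surface with these parameters exists. It has $K_S$ nef and $K_S^2=a>0$, so it is minimal of general type.
\end{proof}

\begin{corollary*}
Parts {\rm(1)} and {\rm(2)} of the Theorem hold.
\end{corollary*}

\begin{proof}
Put $a=K^2$ and $b=12\chi-K^2$, so that $K^2\geq6\chi$ means $a\geq b$. For (1), take $g=0$ and $D\geq D_1$. For (2), take $\varepsilon=1/D_1$, and let $g$ be the least multiple of $p(p^2-1)$ with $4g\geq D_1+\varepsilon\chi$. Then $b\geq D_1-4g$. Also $D_1(g+1)\leq\chi/4+O(1)$, which is at most $a$ for large $\chi$.
\end{proof}

Finally, we show that some strip must be omitted in (1). Let $S$ be simply connected with $c_2=3$, so that $b_2=1$. For $\ell\neq p$, the cycle map ${\rm NS}(S)\otimes\Z_\ell\to H^2(S,\Z_\ell(1))$ is injective with torsion-free cokernel, so it is an isomorphism. By Poincar\'e duality, a generator of ${\rm NS}(S)$ modulo torsion has self-intersection prime to every $\ell\neq p$. Thus $K_S^2$ is a square times a power of $p$, and the pairs realized on the line $K^2=12\chi-3$ have density zero.

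\medskip
\noindent{\bf Future Considerations:}
We have not determined which pairs with $4\leq c_2<D$ belong to simply connected surfaces, beyond the progressions found above. In particular, we do not know whether $D$ in (1) can be replaced by an absolute constant if finitely many exceptions, depending on $p$, are allowed. Part (2) also stops short of the ratio $4(3p+1)(p-3)/(p^2-4p-1)$ attained by Raynaud's surfaces for $p\geq5$ (see \cite{G,GSZ}). It would be interesting to fill in that range as well.

\end{document}
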